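\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hessian Bounds for Heat Equations]{A Short Proof of the Hessian Bounds\\
for Positive Solutions of Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global and local Hessian bounds of Han and Zhang for positive solutions
of the heat equation are deduced from one scalar differential inequality and
two explicit barriers. The same proof applies to a fixed metric and to the
Ricci flow. It uses no gradient or Harnack estimate, and it bounds the
Hessian from both sides.
\end{abstract}
\maketitle

\section{Introduction}

The estimates of Li and Yau \cite{LY} and of Hamilton \cite{H} control from
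below the Laplacian and the Hessian of $\log u$, where $u$ is a positive
solution of the heat equation. For bounded solutions, Hamilton also
controlled the Laplacian from above. Han and Zhang \cite{HZ} obtained global
and local upper bounds for the whole Hessian, both for a fixed metric and
along the Ricci flow. Their proof follows the largest eigenvalue of an
auxiliary tensor. To handle the curvature terms it calls on the estimates of
Li--Yau, Hamilton and Souplet--Zhang \cite{SZ}, and on their Ricci flow
analogues.

That method was carried over to the heat equation with drift by Y.~Li
\cite{YL}, and to one-sided curvature hypotheses and K\"ahler manifolds by
Zhao and Zhu \cite{ZZ}. Other routes lead to the global bound for a fixed
metric. One may combine Hamilton's two estimates, as noted in \cite{HZ}, or
use a stochastic Hessian formula, as Cheng and Yang \cite{CY} do. Goffi and
Pediconi \cite{GP} treat the global bound for the Laplacian by duality.

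Here we prove all four estimates of \cite{HZ} by a direct scalar comparison.
The only facts taken from elsewhere are the standard formulas for commuting
derivatives and for the variation of the energy of a geodesic.

As in \cite{HZ}, $M$ is a compact $n$-dimensional manifold without boundary;
complete manifolds are covered in Remark \ref{rem-complete}. Tensor norms are
Hilbert--Schmidt norms, $\nabla^2u=(u_{ij})$ is the Hessian, and the sign of
the curvature tensor $Rm$ is fixed by $R_{ij}=g^{kl}R_{iklj}$. With
$d(x_0,x,t)$ the distance at time $t$, we put
\[
Q_{R,T}(x_0,t_0)=\{(x,t):\ d(x_0,x,t)<R,\ t_0-T<t\le t_0\}.
\]

The first theorem concerns a metric that does not depend on time.

\begin{theorem}\label{thm-fixed}
Let $u$ solve $\partial_tu=\Delta u$ for a fixed metric $g$ on $M$. Suppose
that, on the domain of $u$,
\[
0<u\le A,\qquad |Rm|\le K,\qquad |Ric|\le K,\qquad |\nabla Ric|\le K^{3/2}.
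\]

$\operatorname{(a)}$ If the domain is $M\times(0,T]$, then on all of it
\[
t\left(|\nabla^2u|+\frac{|\nabla u|^2}{u}\right)
\le u\,(3+32Kt)\left(1+\log\frac Au\right).
\]

$\operatorname{(b)}$ If the domain is $Q_{R,T}(x_0,t_0)$, then on
$Q_{\frac R2,\frac T2}(x_0,t_0)$
\[
|\nabla^2u|+\frac{|\nabla u|^2}{u}
\le Cu\left(\frac1T+\frac1{R^2}+K\right)\left(1+\log\frac Au\right)^2,
\qquad C=256(n+4).
\]
\end{theorem}

Since $(u_{ij})\le|\nabla^2u|\,g$, this contains \cite[Theorem 1.1]{HZ}, where
the constant in (a) is $5$ instead of $3$. An example in \cite{HZ} shows that
the exponent $2$ in (b) cannot be lowered. The constant $C$, called universal
there, has to grow at least linearly with $n$; see Remark \ref{rem-dim}.

Along the Ricci flow no hypothesis on $\nabla Ric$ is needed.

\begin{theorem}\label{thm-flow}
Let $\partial_tg=-2Ric$ on $M$, and let $u$ solve
$\partial_tu=\Delta_{g(t)}u$. If $0<u\le A$, $|Rm|\le K$ and $|Ric|\le K$ on
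the domain of $u$, then assertions $\operatorname{(a)}$ and
$\operatorname{(b)}$ of Theorem \ref{thm-fixed} hold with the same constants.
\end{theorem}

This contains \cite[Theorem 1.2]{HZ}, where the constant in (a) is $18$.

The proof is modelled on Hamilton's upper bound for the Laplacian \cite{H},
which compares $\Delta u+|\nabla u|^2/u$ with $u(n+4\log(A/u))$. The
evolution equations of $|\nabla u|^2/u$ and $u\log(A/u)$ used below are his.
We replace $\Delta u$ by $|\nabla^2u|$. By Kato's inequality this norm is a
subsolution up to curvature terms, and those terms are controlled by the
quantity being estimated. This is why no earlier estimate is required. The
norm of the Hessian occurs already in the Li--Yau type estimates of J.~Li
\cite{JL} and Liu \cite{Liu}, where it is combined with the gradient and a
multiple of $u_t$. For the local bound we leave the differential inequality
untouched and add to the barrier a term that is infinite on the boundary of
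the ball, in the manner of Keller \cite{Ke} and Osserman \cite{O}.

Section \ref{sec-fixed} contains the proof of Theorem \ref{thm-fixed}.
Section \ref{sec-flow} checks that its lemmas survive when the metric evolves.

\section{The Heat Equation for a Fixed Metric}\label{sec-fixed}

Under the hypotheses of Theorem \ref{thm-fixed}, write
\[
\Box=\partial_t-\Delta,\qquad G=\frac{|\nabla u|^2}{u},\qquad
F=|\nabla^2u|+G,\qquad L=1+\log\frac Au\ge1.
\]
The computations use the product and chain rules
\[
\Box(vw)=v\Box w+w\Box v-2\langle\nabla v,\nabla w\rangle,\qquad
\Box\phi(v)=\phi'(v)\Box v-\phi''(v)|\nabla v|^2.
\]

\begin{lemma}\label{lem-F}
Where $\nabla^2u\ne0$,
\begin{equation}\label{eq-F}
\Box F\le-\frac2u(F-2G)^2+4KF+2K^2u.
\end{equation}
Where $\nabla^2u=0$, the same inequality holds with $\Box G$ on the left.
\end{lemma}

\begin{proof}
Bochner's formula
$\Box|\nabla u|^2=-2|\nabla^2u|^2-2Ric(\nabla u,\nabla u)$ gives
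\[
\Box G=-\frac2u\left(|\nabla^2u|^2-\frac2u\nabla^2u(\nabla u,\nabla u)+G^2
\right)-\frac2uRic(\nabla u,\nabla u).
\]
The expression in parentheses is at least $(|\nabla^2u|-G)^2=(F-2G)^2$, so
\begin{equation}\label{eq-G}
\Box G\le-\frac2u(F-2G)^2+2KG.
\end{equation}
As $G\le F$, the second assertion follows.

Commuting derivatives (see \cite[p.~219]{CH}) gives
\begin{equation}\label{eq-comm}
\Box u_{ij}=2R_{kijl}u_{kl}-R_{il}u_{jl}-R_{jl}u_{il}
-(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij})u_l.
\end{equation}
Wherever a tensor $S$ is nonzero, Kato's inequality
$|\nabla|S||\le|\nabla S|$ implies
$|S|\Delta|S|\ge\langle S,\Delta S\rangle$. Taking $S=\nabla^2u$ and using
$|\nabla u|=\sqrt{uG}$, we get
\begin{equation}\label{eq-Hess}
\Box|\nabla^2u|\le4K|\nabla^2u|+3K^{3/2}|\nabla u|
\le4K|\nabla^2u|+2KG+2K^2u.
\end{equation}
The sum of \eqref{eq-G} and \eqref{eq-Hess} is \eqref{eq-F}.
\end{proof}

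The next lemma says what is required of a barrier.

\begin{lemma}\label{lem-comp}
Let $\Phi$ be smooth near $(x_1,t_1)$, and let $F-\Phi$ have a local maximum
there among points with $t\le t_1$. Suppose that at this point, for some
number $a>32K$,
\begin{equation}\label{eq-barrier}
\Phi\ge au,\qquad \Box\Phi\ge a\left(G-\frac\Phi3\right).
\end{equation}
Then $F\le\Phi$ at $(x_1,t_1)$.
\end{lemma}

\begin{proof}
We compute at $(x_1,t_1)$. If $\nabla^2u\ne0$, then $\Box\Phi\le\Box F$. If
$\nabla^2u=0$, then $G-\Phi$ also has a local maximum, because $G\le F$ with
equality at the point; hence $\Box\Phi\le\Box G$. In both cases $\Box\Phi$ is
at most the right side of \eqref{eq-F}. Expanding $(F-2G-au/8)^2\ge0$ gives
\[
-\frac2u(F-2G)^2\le aG-\frac{aF}2+\frac{a^2u}{32}.
\]
If $F>\Phi$, then $au<F$, and with $K<a/32$ we obtain
\[
\Box\Phi\le aG-\left(\frac12-\frac1{32}-\frac18-\frac1{512}\right)aF
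\le a\left(G-\frac F3\right)<a\left(G-\frac\Phi3\right).
\]
This contradicts \eqref{eq-barrier}.
\end{proof}

The local bound also needs the usual Laplacian comparison. We prove it in a
form that includes Calabi's device \cite{C} for points of the cut locus.

\begin{lemma}\label{lem-dist}
Let $d$ be the distance from $x_0$ and let
$(x_1,t_1)\in Q_{R,T}(x_0,t_0)$. Near $(x_1,t_1)$ there is a smooth function
$D\ge d^2$ such that, at that point,
\[
D=d^2,\qquad|\nabla D|\le2R,\qquad\Box D\ge-2n-3KR^2.
\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to M$ be a minimal geodesic from $x_0$ to $x_1$. It has
speed less than $R$ and stays in the ball $\{d<R\}$. Extend each small
$v\in T_{x_1}M$ to a parallel field $V$ along $\gamma$, and define
\[
\gamma_v(s)=\exp_{\gamma(s)}\big(sV(s)\big),\qquad
D(\exp_{x_1}v)=\int_0^1|\gamma_v'|^2\,ds.
\]
The curve $\gamma_v$ joins $x_0$ to $\exp_{x_1}v$, so $D\ge d^2$, with
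equality at $x_1$. At $x_1$, the first and second variation formulas read
\[
\nabla D=2\gamma'(1),\qquad
\nabla^2D(v,v)=2\int_0^1\big(|v|^2-s^2Rm(V,\gamma',\gamma',V)\big)\,ds.
\]
Taking the trace, $\Delta D\le2n+KR^2$. Finally $\partial_tD=0$; the spare
$2KR^2$ will be used in Section \ref{sec-flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
{\bf Part (a).} By starting at time $\varepsilon$ and letting
$\varepsilon\to0$ afterwards, we may assume that $u$ is smooth and positive on
$M\times[0,T]$. Let
\[
a_1=\frac3t+32K,\qquad\Phi_1=a_1uL.
\]
Since $\Box(uL)=G$ and $a_1'\ge-a_1^2/3$,
\begin{equation}\label{eq-Phi1}
\Phi_1\ge a_1u,\qquad
\Box\Phi_1=a_1G+a_1'uL\ge a_1\left(G-\frac{\Phi_1}3\right).
\end{equation}
The function $F-\Phi_1$ tends uniformly to $-\infty$ as $t\to0$, so it
attains its maximum. By Lemma \ref{lem-comp} the maximum is not positive.
Thus $F\le\Phi_1$, which is (a).

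\medskip

{\bf Part (b).} It suffices to prove the estimate for all smaller values of
$R$ and $T$. We may therefore assume that $u$ is smooth and positive on the
closure of $Q=Q_{R,T}(x_0,t_0)$. Translate time so that $t_0=T$, and let
\[
\Phi_2=b\,u(L+1)^2,\qquad b=\frac{\Lambda R^2}{(R^2-d^2)^2},\qquad
\Lambda=36(n+4+KR^2).
\]
We claim that $F\le\Phi:=\Phi_1+\Phi_2$ in $Q$.

Since $\Phi\to\infty$ as $t\to0$ or $d\to R$, the function $F-\Phi$ attains
its maximum over $Q$ at some point $(x_1,t_1)$. Near that point, replace $d^2$
in the definition of $b$ by the function $D$ of Lemma \ref{lem-dist}. This
makes $\Phi$ smooth, does not decrease it, and keeps its value at
$(x_1,t_1)$. So $F-\Phi$ still has a local maximum there, and we only have to
verify \eqref{eq-barrier} at this point.

Put $\rho=R^2-D\in(0,R^2]$, so that $R^2/\rho^2=b/\Lambda$. By Lemma
\ref{lem-dist},
\begin{align*}
|\nabla b|^2&=\frac{4b^2|\nabla D|^2}{\rho^2}\le\frac{16}{\Lambda}b^3
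\le\frac{b^3}6,\\
-\Box b&=b\left(\frac{6|\nabla D|^2}{\rho^2}-\frac{2\Box D}{\rho}\right)
\le\frac{24+4n+6KR^2}{\Lambda}\,b^2\le\frac{b^2}6.
\end{align*}
As a function of $u$, the factor $u(L+1)^2$ has first derivative $L^2-1$ and
second derivative $-2L/u$. Therefore
\[
\Box\Phi_2=2bLG+u(L+1)^2\Box b-2(L^2-1)\langle\nabla b,\nabla u\rangle.
\]
The middle term is at least $-b\Phi_2/6\ge-bL\Phi_2/6$. For the last one,
\begin{align*}
2(L^2-1)\langle\nabla b,\nabla u\rangle&\le2L(L+1)|\nabla b|\sqrt{uG}\\
&\le L\left(bG+u(L+1)^2\frac{|\nabla b|^2}b\right)
\le bL\left(G+\frac{\Phi_2}6\right).
\end{align*}
It follows that
\begin{equation}\label{eq-Phi2}
\Phi_2\ge bLu,\qquad\Box\Phi_2\ge bL\left(G-\frac{\Phi_2}3\right).
\end{equation}
Adding \eqref{eq-Phi1} and \eqref{eq-Phi2}, and using
$\Phi_1,\Phi_2\le\Phi$, we obtain \eqref{eq-barrier} with $a=a_1+bL$. Lemma
\ref{lem-comp} now proves the claim.

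In $Q_{\frac R2,\frac T2}(x_0,t_0)$ we have $t>T/2$ and
$b\le16\Lambda/(9R^2)$. As $L+1\le2L$,
\[
F\le\left(\frac6T+32K\right)uL+256\left(\frac{n+4}{R^2}+K\right)uL^2
\]
there, and (b) follows.
\end{proof}

\begin{remark}\label{rem-dim}
The linear growth of $C$ with $n$ is necessary, even for the one-sided bound.
For $n\ge2$ the function
\[
h(x)=2-\cos\big(\sqrt{n-1}\,x_1\big)\prod_{i=2}^n\cosh x_i
\]
is harmonic in $\mathbb R^n$, with $h(0)=1$ and $h_{11}(0)=n-1$. In the unit
ball the product is at most $e^{|x|^2/2}<2$, so $0<h<4$. Take
$u(x,t)=h(x/R)$ on a small ball in a flat torus, with $A=4$ and $T=R^2$. If
$u_{11}\le Cu(T^{-1}+R^{-2}+B)L^2$ at the center for some fixed $B$, then
letting $R\to0$ gives $n-1\le2(1+\log4)^2C$.
\end{remark}

\section{The Heat Equation along the Ricci Flow}\label{sec-flow}

Assume now the hypotheses of Theorem \ref{thm-flow}, and define $\Box$, $G$
and $F$ using $g(t)$. The motion of the metric affects only the time
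derivatives in Lemmas \ref{lem-F} and \ref{lem-dist}.

\begin{lemma}\label{lem-flow}
Lemmas \ref{lem-F} and \ref{lem-dist} remain true along the Ricci flow.
\end{lemma}

\begin{proof}
The inverse metric and the connection evolve by
\[
\partial_tg^{ij}=2R^{ij},\qquad
\partial_t\Gamma_{ij}^k=-g^{kl}(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij});
\]
see \cite[Chapter 2]{CLN}. The first formula removes the Ricci term from
Bochner's formula, so \eqref{eq-G} holds. Since
$\partial_tu_{ij}=(\Delta u)_{ij}-(\partial_t\Gamma^k_{ij})u_k$, the second
removes the derivatives of $Ric$ from \eqref{eq-comm}. This is the
cancellation used in \cite{HZ}. In the evolution of $|\nabla^2u|^2$, the two
remaining Ricci terms of \eqref{eq-comm} cancel those coming from
$\partial_tg^{ij}$, which leaves
\[
\Box|\nabla^2u|^2=-2|\nabla^3u|^2+4R_{kijl}u_{kl}u_{ij}.
\]
By Kato's inequality, $\Box|\nabla^2u|\le2K|\nabla^2u|$ where
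$\nabla^2u\ne0$. Together with \eqref{eq-G}, this proves Lemma \ref{lem-F}.

For Lemma \ref{lem-dist}, construct the curves $\gamma_v$ in the metric
$g(t_1)$, and let $D(\cdot,t)$ be their energy in the metric $g(t)$. Then
$D(x,t)\ge d(x_0,x,t)^2$. At $(x_1,t_1)$ the space derivatives of $D$ are as
before, and
\[
\partial_tD=-2\int_0^1Ric(\gamma',\gamma')\,ds\ge-2KR^2.
\]
Thus $\Box D\ge-2n-3KR^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
The proofs of Lemma \ref{lem-comp} and of both parts of Theorem
\ref{thm-fixed} use the geometry only through Lemmas \ref{lem-F} and
\ref{lem-dist}. By Lemma \ref{lem-flow}, they apply word for word.
\end{proof}

\begin{remark}\label{rem-complete}
Both theorems hold on a noncompact manifold if the metrics are complete. The
proof of (b) is unchanged, since the smaller cubes still have compact closure.

For (a), replace $sV(s)$ in Lemma \ref{lem-dist} by $\chi(s)V(s)$, where the
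continuous function $\chi$ rises linearly from $0$ to $1$ on an interval $I$
of length $\delta=1/(1+\sqrt KR)$ and is constant outside $I$. Take
$I=[1-\delta,1]$ and $\theta=0$ for a fixed metric, and $I=[0,\delta]$ and
$\theta=1$ for the Ricci flow. Then $\chi^2=\theta$ outside $I$, and
\[
\Box D=-\frac{2n}\delta+2\int_I(\chi^2-\theta)Ric(\gamma',\gamma')\,ds
\ge-2n-2(n+1)\sqrt KR.
\]
So the proof of $F\le\Phi_1+\Phi_2$ works with
$\Lambda=36\big(n+4+(n+1)\sqrt KR\big)$. With this choice $\Phi_2\to0$
pointwise as $R\to\infty$, and we obtain $F\le\Phi_1$.
\end{remark}

\end{document}
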